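\documentclass[12pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\def\BN{\mathbb N}
\def\BZ{\mathbb Z}
\def\BQ{\mathbb Q}
\def\BF{\mathbb F}
\def\calC{\mathcal C}
\def\fso{\mathfrak{so}}
\def\fgl{\mathfrak{gl}}
\def\fsl{\mathfrak{sl}}
\def\Hom{\mathrm{Hom}}
\def\Sym{\mathrm{Sym}}
\def\Alt{\mathrm{Alt}}
\def\tr{\mathrm{tr}}
\def\sgn{\mathrm{sgn}}
\def\ot{\otimes}
\def\la{\langle}
\def\ra{\rangle}
\def\ve{\varepsilon}
\def\se{\mathsf e}
\def\sff{\mathsf f}
\def\sk{\mathsf k}

\begin{document}
\title[$q$-holonomicity in Frobenius coordinates]{The colored HOMFLYPT and
Kauffman functions are $q$-holonomic in Frobenius coordinates}
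\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the HOMFLYPT and Kauffman polynomials of a link, colored by
partitions with a fixed number of diagonal boxes, are $q$-holonomic functions
of the Frobenius coordinates. Garoufalidis, Lauda and L\^e proved this for
the HOMFLYPT polynomial when the number of rows, or of columns, is bounded.
It follows that every knot has a quantum $A$-polynomial of orthogonal type
which is uniform in the rank. It also follows that the HOMFLYPT polynomial
colored by power sums is $q$-holonomic, which answers their question. The
bound on the diagonal cannot be dropped for any knot. The proof separates rows
from columns with finitely many auxiliary loops, and uses the spin
representation to write orthogonal invariants as traces for a quantum group
whose rank depends only on the link.
\end{abstract}

\maketitle
\tableofcontents

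\section{Introduction}

\subsection{The colored HOMFLYPT polynomial}

A sequence $f(a)$ is $q$-holonomic if it satisfies a nonzero linear recursion
whose coefficients are polynomials in $q^a$. The version of this notion for
several variables is recalled in Section~\ref{sec.qholo}. Garoufalidis and
L\^e \cite{GL} proved that the colored Jones polynomial of a link is a
$q$-holonomic function of the colors, and so is the quantum invariant attached
to any fixed classical Lie algebra. The recursions obtained in this way depend
on the Lie algebra.

The $\fsl_N$-invariants of a framed oriented link $L$ with $r$ components are,
after normalization, the values at $x=q^N$ of the colored HOMFLYPT polynomial
$$
W_L(\lambda^1,\dots,\lambda^r)\in \BF:=\BQ(q,x),
$$
where the $\lambda^i$ are partitions. A recursion over $\BF$ therefore serves
all ranks at once. Garoufalidis, Lauda and L\^e \cite{GLL} proved that $W_L$
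is $q$-holonomic over $\BF$ when all colors have at most $\ell$ rows, or all
have at most $\ell$ columns. Since then, Brown and Geer \cite{BG} have proved
$q$-holonomicity for the superalgebra $\fsl(2|1)$, and Webster and Zaimi
\cite{WZ} have related HOMFLYPT recursions to knot contact homology. To our
knowledge, \cite{GLL} remains the strongest $q$-holonomicity theorem that
holds for all links and is uniform in the rank.

That theorem does not apply when rows and columns grow together. The first
such colors are the hooks, whose alternating sums are the power sums $p_a$
that appear in the study of LMOV invariants. The introduction of \cite{GLL}
ends by asking whether $W_K(p_a)$ is $q$-holonomic for every knot $K$.

\subsection{The colored Kauffman polynomial}

The orthogonal and symplectic invariants are unified in the same way by the
colored Kauffman polynomial $D_L(\lambda^1,\dots,\lambda^r)\in\BF$; see
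\cite{We1,BB}. Nawata, Ramadevi and Zodinmawia \cite{NRZ} proposed recursions
for the one-row colors of a knot, the quantum $A$-polynomials of
$\mathrm{SO}$-type, and studied them in examples. The proof in \cite{GLL}
relies on skew Howe duality in type $A$, and we know of no earlier proof that
these recursions exist for all knots.

\subsection{Statement of the results}

The \emph{Durfee rank} of a partition $\lambda$ is the number $d$ of boxes on
its diagonal. Its \emph{Frobenius coordinates} are
$\alpha_i=\lambda_i-i$ and $\beta_i=\lambda^\dagger_i-i$ for $1\le i\le d$,
where $\lambda^\dagger$ is the transpose. We write $\lambda=(\alpha|\beta)$.
A function on the partitions of Durfee rank $d$ is regarded as a function on
$\BZ^{2d}$ which vanishes unless $\alpha_1>\dots>\alpha_d\ge0$ and
$\beta_1>\dots>\beta_d\ge0$. The most general irreducible HOMFLYPT color is a
pair $[\lambda,\mu]$ of partitions, with $[\lambda,\emptyset]=\lambda$.

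\begin{theorem}
\label{thm.1}
Let $L$ be a framed oriented link with $r$ ordered components. Let each of
$\lambda^i,\mu^i$ range over the partitions of some fixed Durfee rank. Then
$$
W_L([\lambda^1,\mu^1],\dots,[\lambda^r,\mu^r])
\qquad\text{and}\qquad
D_L(\lambda^1,\dots,\lambda^r)
$$
are $q$-holonomic over $\BF$, jointly in all the Frobenius coordinates.
\end{theorem}

This contains the theorem of \cite{GLL}. Indeed, the partitions with at most
$\ell$ rows fall into finitely many sets, obtained by fixing the Durfee rank
$d$ and the rows $\lambda_{d+1},\dots,\lambda_\ell\le d$. Each set is defined
by affine conditions, and on it the Frobenius coordinates are affine in the
row lengths. The same argument gives the Kauffman analog.

\begin{corollary}
\label{cor.kauffman}
For every $\ell$, the function $D_L$ is $q$-holonomic on partitions with at
most $\ell$ rows, and on partitions with at most $\ell$ columns. In
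particular, for every framed knot $K$ there are $c_j\in\BZ[q,x,M]$, not all
zero, with
$$
\sum_{j=0}^e c_j(q,x,q^a)\,D_K\big((a+j)\big)=0\qquad\text{for all }a\ge0 .
$$
\end{corollary}

Both $W_L$ and $D_L$ extend multilinearly to symmetric functions
(Section~\ref{sub.facts}). The next theorem answers the question of
\cite{GLL}, where $p_a$ carries an immaterial sign $(-1)^a$.

\begin{theorem}
\label{thm.power}
The functions $W_L(p_{a_1},\dots,p_{a_r})$ and $D_L(p_{a_1},\dots,p_{a_r})$ of
$a_1,\dots,a_r\ge1$ are $q$-holonomic over $\BF$.
\end{theorem}

\begin{corollary}
\label{cor.genus}
For a framed knot $K$, write $W_K(p_a)|_{q=e^h}=\sum_{g\ge-1}f_g(a)h^g$. For
every $g$, the series $\sum_{a\ge1}f_g(a)\zeta^a$ satisfies a nonzero linear
differential equation in $\zeta$ with coefficients in $\BQ[x,\zeta]$.
\end{corollary}

The Durfee rank is the exact obstruction to $q$-holonomicity, in the following
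sense. Let $u_i(n),w_i(n)$, for $1\le i\le s$, be polynomials of degree at
most one with coefficients in $\BN$. Let $\lambda(n)$ have $u_i(n)$ rows of
length $w_i(n)+\dots+w_s(n)$ for each $i$. We call $\lambda(n)$ a
\emph{linear family}.

\begin{theorem}
\label{thm.sharp}
Let $K$ be any framed knot and $\lambda(n)$ a linear family. The sequence
$W_K(\lambda(n))$ is $q$-holonomic over $\BF$ if and only if the Durfee rank
of $\lambda(n)$ is bounded.
\end{theorem}

\subsection{An example: cables}

Theorem~\ref{thm.1} has a consequence for the uncolored HOMFLYPT polynomial.
For coprime $m\ge1$ and $l\in\BZ$, let $K_{m,l}$ be the satellite of $K$ whose
pattern is the closure of $(\sigma_1\cdots\sigma_{m-1})^l$. The cabling
formula \cite{Jones,RJ} reads
$$
W_{K_{m,l}}\big((1)\big)=\sum_{a+b=m-1}(-1)^b\,q^{l(a-b)}\,W_K\big((a|b)\big).
$$
The right side is $q$-holonomic in $(m,l)$ by Theorems~\ref{thm.1}
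and~\ref{thm.closure}. For instance, the HOMFLYPT polynomials of the
$(m,1)$-cables of any knot satisfy a linear $q$-difference equation in the
number $m$ of strands.

\subsection{Plan of the proof}

Sections~\ref{sec.cats} and~\ref{sec.spin} establish two formulas for link
invariants. Section~\ref{sec.qholo} contains what we need about $q$-holonomic
functions. Theorems~\ref{thm.1} and~\ref{thm.power} are proved in
Section~\ref{sec.proof}, and the remaining statements in
Section~\ref{sec.limit}. The steps are as follows.
\begin{itemize}
\item[(a)] Determinantal formulas and cabling reduce Theorem~\ref{thm.1} to
links in which some components are colored by rows and the others by columns.
\item[(b)] A crossing between a row and a column can be switched at the cost
of at most three uncolored loops. This reduces the problem to links with only
rows or only columns. For $W_L$ we then quote \cite{GLL}.
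\item[(c)] For $D_L$ we specialize to $\fso_{2k+1}$ and replace each column by
two spin-colored strands. The braiding and the projectors become functions of
elements $B_i\in U_{-q}(\fgl_n)$, where $n$ is independent of $k$.
\item[(d)] The dual Cauchy identity moves the trace to a product of $n$
symmetric powers, where each $B_i$ is diagonalized explicitly. The result is
a multisum which is $q$-holonomic in $k$ and the colors jointly.
\item[(e)] A dimension count replaces $q^{2k}$ by the variable $x$.
\end{itemize}

Several ingredients are known. The operator $B_i$ on spinors is, up to
conventions, that of Wenzl \cite{We2}. For its relation to skew Howe duality
in type $A$ see Aboumrad \cite{Ab}, and for spin-colored link invariants see
Bodish, Elias and Rose \cite{BER}. The eigenvectors in step (d) are
Koornwinder's \cite{Koo}, and their behavior in tensor products goes back to
\cite{KV}. Separating summands by an encircling loop is a standard device in
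skein theory \cite{HM}. A web calculus with both row and column colors in
type $A$, which we do not use, is given in \cite{TVW}.

\subsection{A question}

The proof gives no useful bound on the order of the recursions, and it does
not identify their classical limits.

\begin{question}
Is there an orthogonal version of knot contact homology which describes the
minimal recursion of Corollary~\ref{cor.kauffman} at $q=1$?
\end{question}

\section{Skein categories and link invariants}
\label{sec.cats}

\subsection{The two categories}

Put $z=q-q^{-1}$. The HOMFLYPT skein category over $\BF$ consists of framed
oriented tangles modulo $\sigma-\sigma^{-1}=z\cdot\mathrm{id}$, where $\sigma$
is the positive crossing. A positive curl equals $x$, and the unknot equals
$\delta=(x-x^{-1})/z$.

The Kauffman skein category consists of framed unoriented tangles modulo
$\sigma-\sigma^{-1}=z(\mathrm{id}-\mathrm{cup}\circ\mathrm{cap})$. A positive
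curl equals $x$, and the unknot equals $\delta=1+(x-x^{-1})/z$.

Let $\calC$ be the completion of either category under direct sums and
summands, and let $V$ be the object given by one strand. We write $I_L$ for the
invariant of $L$ colored by objects of $\calC$. Thus $I_L$ is $W_L$ or $D_L$.

\subsection{Properties of the colored invariants}
\label{sub.facts}

We use the following known facts. See \cite{AM,HM,Br} for the HOMFLYPT
category, \cite{We1,BB} for the Kauffman category, and \cite{Ko,KT} for the
character formulas. Let $\Lambda$ be the algebra of symmetric functions over
$\BF$, with the notation $s_\lambda,h_a,e_a,p_a$ of \cite{Mac}. The content of
the box in row $i$ and column $j$ is $c(\square)=j-i$.

\begin{itemize}
\item[(C1)] $\calC$ is a split semisimple ribbon category. Its simple objects
are $V_{[\lambda,\mu]}$ in the HOMFLYPT case, with
$V_\lambda=V_{[\lambda,\emptyset]}$ and $V_\mu^*=V_{[\emptyset,\mu]}$. They
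are $V_\lambda$ in the Kauffman case. The invariant $I_L$ is multilinear on
the Grothendieck algebra $\Gamma$ of $\calC$ over $\BF$. Products in $\Gamma$
correspond to parallel copies of a component, and duals to reversal of its
orientation.

\item[(C2)] In the HOMFLYPT case $\Gamma=\Lambda\ot\Lambda$, and
\begin{equation}
\label{eq.koike}
[V_{[\lambda,\mu]}]=\sum_\nu(-1)^{|\nu|}s_{\lambda/\nu}\ot s_{\mu/\nu^\dagger}.
\end{equation}
We identify $\Lambda$ with the first factor. In the Kauffman case
$\Gamma=\Lambda$, and
\begin{equation}
\label{eq.o}
[V_\lambda]=o_\lambda:=\det(h_{\lambda_i-i+j}-h_{\lambda_i-i-j}).
\end{equation}
In particular $o_{(a)}=h_a-h_{a-2}$ and $o_{(1^a)}=e_a$.

\item[(C3)] The twist acts on $V_\lambda$ by
$\theta_\lambda=\prod_{\square\in\lambda}xq^{2c(\square)}$. A $V$-colored
meridian, suitably oriented, acts on $V_\lambda$ by
$$
\kappa_\lambda=\delta+z\sum_{\square\in\lambda}\chi\big(xq^{2c(\square)}\big).
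$$
Here $\chi(y)=y$ in the HOMFLYPT case and $\chi(y)=y-y^{-1}$ in the Kauffman
case.

\item[(C4)] The substitution $q\mapsto-q^{-1}$ takes
$I_L(\lambda^1,\dots,\lambda^r)$ to the invariant with all colors transposed.

\item[(C5)] For fixed colors and all large $k$, the function $D_L$ is regular
at $x=q^{2k}$. Its value there is the Reshetikhin--Turaev invariant
$J_L^{\fso_{2k+1}}$ with the same highest weights.
\end{itemize}

Property (C4) also follows from (C3). The substitution fixes the skein
relations, so it permutes the simple objects. It takes $\kappa_\lambda$ to
$\kappa_{\lambda^\dagger}$, and $\kappa_\lambda$ determines $\lambda$.

\subsection{Separating rows from columns}

A \emph{binomial fraction} is a function of integers $a_1,\dots,a_s\ge2$ of
the form
$$
P(q^{a_1},\dots,q^{a_s})\Big/\prod_i\big(1-c_iq^{\ell_i(a)}\big).
$$
Here $P$ is a Laurent polynomial over $\BF$, the product is finite,
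$c_i\in\BF$, the $\ell_i$ are integral linear forms, and the denominator does
not vanish on the domain. Binomial fractions form an $\BF$-algebra.

Consider the tensor product of $V_{(a)}$ and $V_{(1^b)}$, in either order.
Let $\Theta$ be the double braiding on it, and let $\Omega$ be the
endomorphism given by one $V$-colored loop around both strands.

\begin{lemma}
\label{lem.switch}
There are binomial fractions $\gamma^\pm_j$ such that
$\Theta^{\pm1}=\sum_{j=0}^3\gamma_j^\pm(a,b)\,\Omega^j$ for all $a,b\ge2$.
\end{lemma}

\begin{proof}
Let $\nu=(a,1^{b-1})$. By the Pieri and Newell--Littlewood rules
\cite{Mac,Ko}, the tensor product is multiplicity free. Its summands are the
first two of the following in the HOMFLYPT case, and all four in the Kauffman
case:
$$
\begin{array}{c|cccc}
\lambda&(a+1,1^{b-1})&(a,1^b)&(a,1^{b-2})&(a-1,1^{b-1})\\ \hline
y=\theta_\lambda/\theta_\nu&xq^{2a}&xq^{-2b}&x^{-1}q^{2b-2}&x^{-1}q^{2-2a}
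\end{array}
$$
Each $\lambda$ differs from $\nu$ by one box, and
$\theta_{(a)}\theta_{(1^b)}=x\theta_\nu$. By (C3), $\Theta$ acts on
$V_\lambda$ by $y/x$, and $\Omega$ acts by $\kappa_\nu+z\chi(y)$. Summing a
geometric series shows that $\kappa_\nu$ is a Laurent polynomial in $q^a,q^b$.

The four values of $y$ are distinct for $a,b\ge2$. The difference
$\chi(y)-\chi(y')$ equals $y(1-y'/y)$ in the HOMFLYPT case and
$y(1-y'/y)(1+1/(yy'))$ in the Kauffman case. So it is nonzero for $y\ne y'$,
and its reciprocal is a binomial fraction. Lagrange interpolation at the
eigenvalues of $\Omega$ gives the result.
\end{proof}

\begin{proposition}
\label{prop.separate}
Let $L=L'\sqcup L''\sqcup L^0$. Color the components of $L'$ by rows $(a_i)$,
those of $L''$ by columns $(1^{b_j})$, and those of $L^0$ by $V$. There are
finitely many links $L'_s\supset L'$ and $L''_s\supset L''$, and binomial
fractions $\gamma_s$, such that for all $a_i,b_j\ge2$
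$$
I_L(a,b)=\sum_s\gamma_s(a,b)\,I_{L'_s}(a)\,I_{L''_s}(b).
$$
The additional components of $L'_s$ and $L''_s$ are colored by $V$.
\end{proposition}

\begin{proof}
Fix a diagram of $L$. A crossing equals the opposite crossing composed with
$\Theta^{\pm1}$. Apply Lemma~\ref{lem.switch} at every crossing where $L''$
passes over $L'$. This writes $I_L$ as a combination, with binomial fractions
as coefficients, of the invariants of a finite list of links which does not
depend on $a,b$. In each of them $L'$ lies above $L''$, and all other
components are colored by $V$.

It remains to treat one such link. Choose a sphere which separates $L'$ from
$L''$ and is transverse to the other components. Cutting along it writes the
invariant as $T'(a)\circ T''(b)$, where
$$
T'(a)\in\Hom(U,\mathbf 1),\qquad T''(b)\in\Hom(\mathbf 1,U),
$$
and $U$ is a fixed tensor product of copies of $V$ and $V^*$. These two spaces
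are finite dimensional and have bases $A^j$ and $A_i$ consisting of
$V$-colored tangles. By semisimplicity the matrix $G_{ji}=A^j\circ A_i$ is
invertible over $\BF$. Hence
$$
T'(a)\circ T''(b)=\sum_{i,j}(G^{-1})_{ij}\,
\big(T'(a)\circ A_i\big)\big(A^j\circ T''(b)\big),
$$
and the two factors are invariants of links of the required form.
\end{proof}

\section{Spinors and a trace formula}
\label{sec.spin}

In this section $t=q^{1/2}$, $v=-q$ and $[c]=(v^c-v^{-c})/(v-v^{-1})$. We
write $(y;u)_c=\prod_{i=0}^{c-1}(1-yu^i)$, extended to $c<0$ by
$(y;u)_{c+1}=(1-yu^c)(y;u)_c$. For $j\in\BZ$ put
$$
\omega_j=(tv^j-t^{-1}v^{-j})/z .
$$
Then
\begin{equation}
\label{eq.diff}
\omega_i-\omega_j=tz^{-1}(v^i-v^j)(1-v^{-1-i-j}),
\end{equation}
so $\omega_i=\omega_j$ exactly when $i=j$ or $i=-1-j$.

\subsection{The auxiliary quantum group}

Consider $U_v(\fgl_n)$ over $\BQ(t)$, with the usual elements $E_i,F_i,K_i$
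for $1\le i<n$. We use the coproduct with
$\Delta E_i=E_i\ot K_i+1\ot E_i$ and $\Delta F_i=F_i\ot1+K_i^{-1}\ot F_i$.
Define
$$
X_i=F_i+vK_i^{-1}E_i,\qquad B_i=X_i+\omega_0K_i^{-1}.
$$
The element $B_i$ acts on the trivial module by $\omega_0$, and
\begin{equation}
\label{eq.coideal}
\Delta B_i=X_i\ot1+K_i^{-1}\ot B_i .
\end{equation}

The symmetric power $\Sym^d$ has a basis indexed by the vectors $c\in\BN^n$
with sum $d$. The element $K_i$ acts by $v^{c_i-c_{i+1}}$. The element $E_i$
moves a unit from $c_{i+1}$ to $c_i$ with coefficient $[c_{i+1}]$, and $F_i$
moves a unit from $c_i$ to $c_{i+1}$ with coefficient $[c_i]$. The exterior
power $\Alt^d$ is given by the same rules for $c\in\{0,1\}^n$, all other
vectors being zero. We set $\Sym^d=0$ for $d<0$.

Fix $i$ and drop it from the notation. Under $E,F,K$, these bases split into
strings $M_d$ with basis $y_0,\dots,y_d$, on which
\begin{equation}
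\label{eq.string}
Ky_c=v^{d-2c}y_c,\qquad Xy_c=[d-c]\,y_{c+1}+v^{2c-d-1}[c]\,y_{c-1}.
\end{equation}
In a symmetric power, the basis vector $c$ is the vector $y_{c_{i+1}}$ of a
string $M_{c_i+c_{i+1}}$. In an exterior power, the pairs $c_ic_{i+1}=10,01$
give the vectors $y_0,y_1$ of a string $M_1$, and $00$, $11$ give strings
$M_0$.

\subsection{Spectral projectors}

The eigenvectors in the next lemma are dual $q$-Krawtchouk polynomials
\cite{Koo}. We include a proof because we need the normalization of the
projectors.

\begin{lemma}
\label{lem.proj}
Let $j\in\BZ$ and $\tau=tv^j$. The operator $A=X+\omega_jK^{-1}$ on $M_d$ has
the distinct eigenvalues $\omega_{j'}$, where $j'=j+d-2i$ and $0\le i\le d$.
An eigenvector $\sum_cr_cy_c$ for $\omega_{j'}$ is given by
\begin{equation}
\label{eq.G}
\sum_cv^{c(c-1)/2}r_c\zeta^c=(\tau\zeta;v^2)_{d-i}\,(-\tau^{-1}\zeta;v^2)_i .
\end{equation}
The corresponding spectral projector $P(d;j',j)$ has the entries
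\begin{equation}
\label{eq.P}
P(d;j',j)_{c,c'}=\frac{v^{c'(c'-d)}\,[c']!\,[d-c']!\;r_c\,r_{c'}}
{r_d\prod_{0\le i'\le d,\ i'\ne i}(\omega_{j'}-\omega_{j+d-2i'})}.
\end{equation}
\end{lemma}

\begin{proof}
The numbers $j+d-2i$ have the same parity, so the $\omega_{j+d-2i}$ are
distinct by \eqref{eq.diff}. By \eqref{eq.string}, the eigenvector equation is
$$
[d-c+1]\,r_{c-1}+v^{2c-d+1}[c+1]\,r_{c+1}+\omega_jv^{2c-d}r_c=\omega_{j'}r_c,
$$
with $r_c=0$ for $c\notin[0,d]$. Let $G(\zeta)$ be the left side of
\eqref{eq.G}. Multiply the equation by
$(v-v^{-1})v^{d+c(c-1)/2}\zeta^{c+1}$ and sum over $c$. Since
$(v-v^{-1})\omega_j=\tau^{-1}-\tau$, we obtain the equivalent equation
$$
(1-\tau\zeta)(1+\tau^{-1}\zeta)\,G(v^2\zeta)
=(1-\tau v^{2(d-i)}\zeta)(1+\tau^{-1}v^{2i}\zeta)\,G(\zeta).
$$
The right side of \eqref{eq.G} is a solution of degree $d$.

The numbers $w_c=v^{c(c-d)}[c]![d-c]!/[d]!$ satisfy
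$w_cA_{c,c+1}=w_{c+1}A_{c+1,c}$. So $(w_cr_c)$ is a left eigenvector, and the
projector has entries $Cr_cw_{c'}r_{c'}$ for some constant $C$. As
$w_0=r_0=1$, its $(d,0)$ entry is $Cr_d$. The projector also equals
$$
\prod_{i'\ne i}\frac{A-\omega_{j+d-2i'}}{\omega_{j'}-\omega_{j+d-2i'}}.
$$
Since $A$ is tridiagonal, the $(d,0)$ entry of the product of the numerators
is $\prod_cA_{c+1,c}=[d]!$. This determines $C$ and proves \eqref{eq.P}.
\end{proof}

Set $P(d;j',j)=0$ for all other $j'$. On $M_{d_1}\ot\dots\ot M_{d_s}$ consider
the operators $\bigotimes_{l=1}^sP(d_l;j_l,j_{l+1})$, where $j_{s+1}=0$. Their
sum over $j_1,\dots,j_s$ is the identity. By \eqref{eq.coideal} and induction
from the last factor, $B$ acts on the image of such an operator by
$\omega_{j_1}$. In particular $B$ is diagonalizable.

Let $\phi$ be a function on $\BZ$ with $\phi(j)=\phi(-1-j)$. We write
$\phi\la B\ra$ for the operator which acts by $\phi(j)$ on the
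$\omega_j$-eigenspace of $B$. Then
\begin{equation}
\label{eq.phi}
\phi\la B\ra=\sum_{j_1,\dots,j_s}\phi(j_1)\,
P(d_1;j_1,j_2)\ot\dots\ot P(d_s;j_s,0).
\end{equation}
In this way $\phi\la B_i\ra$ is defined on every tensor product of symmetric
or exterior powers.

\subsection{The spin representation}

Let $k\ge2$. We write the weights of $\fso_{2k+1}$ in an orthonormal basis
$\ve_1,\dots,\ve_k$. The simple roots are $\ve_l-\ve_{l+1}$ for $l<k$, and
$\ve_k$. The sum of the positive roots is $2\rho=\sum_l(2k+1-2l)\ve_l$. The
generators of $U_q(\fso_{2k+1})$ are $\se_l,\sff_l,\sk_l$, with
$$
\Delta\se_l=\se_l\ot1+\sk_l\ot\se_l,\qquad
\Delta\sff_l=\sff_l\ot\sk_l^{-1}+1\ot\sff_l .
$$
On a vector of weight $\eta$, the element $\sk_l$ acts by
$q^{\eta_l-\eta_{l+1}}$ for $l<k$, and $\sk_k$ acts by $q^{\eta_k}$.

The spin representation $S$ has a basis of column vectors $c\in\{0,1\}^k$, of
weight $\sum_l(c_l-\frac12)\ve_l$. For $l<k$, the element $\se_l$ changes
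$(c_l,c_{l+1})$ from $(0,1)$ to $(1,0)$, and $\se_k$ changes $c_k$ from $0$ to
$1$. They kill the other basis vectors, and $\sff_l$ is the transpose of
$\se_l$. It is classical that
$S\ot S=\bigoplus_{j=0}^kV_{(1^{k-j})}$.

A basis vector of $S^{\ot n}$ is a $k\times n$ matrix of zeros and ones.
Reading it by rows identifies
\begin{equation}
\label{eq.rows}
S^{\ot n}=\bigoplus_{d_1,\dots,d_k}\Alt^{d_1}\ot\dots\ot\Alt^{d_k},
\end{equation}
which is a $U_v(\fgl_n)$-module. The element $B_i$ acts only on columns $i$
and $i+1$. It acts there by an operator $B$ on $S\ot S$ which is independent
of $i$ and $n$.

\begin{lemma}[cf.\ \cite{We2}]
\label{lem.spin}
For $0\le j\le k$, the operator $B$ acts on $V_{(1^{k-j})}\subset S\ot S$ by
$\omega_j$, and the braiding acts on it by $q^{k/4}v^{-j(j+1)/2}$.
\end{lemma}

\begin{proof}
The operator $B$ commutes with $U_q(\fso_{2k+1})$. This is due to Wenzl, and
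we check it in the present conventions in Appendix~\ref{app.commute}.

The weights of $S\ot S$ have coordinates in $\{0,\pm1\}$, and the $l$-th
coordinate is zero exactly when row $l$ is $10$ or $01$. In \eqref{eq.phi}, we
have $j_l=j_{l+1}\pm1$ for such a row and $j_l=j_{l+1}$ otherwise. So every
weight of the $\omega_j$-eigenspace has at least $j$ zero coordinates. By
Lemma~\ref{lem.proj} with $d=1$, this eigenspace contains the vector, written
by rows,
$$
u_j=(11)^{\ot(k-j)}\ot\ell_{j-1}\ot\dots\ot\ell_0,\qquad
\ell_i=(10)-tv^i(01).
$$
Its weight is $\ve_1+\dots+\ve_{k-j}$. Adding a simple root either creates a
coordinate $2$ or leaves fewer than $j$ zeros. Hence $u_j$ is a highest weight
vector, which proves the first claim.

On a summand $V_\eta$ of the multiplicity free square $S\ot S$, the braiding
acts by $\pm q^{(C(\eta)-2C(S))/2}$. Here $C(\eta)=(\eta,\eta+2\rho)$, and the
sign is the eigenvalue of the flip at $q=1$; see \cite[Sec.~2]{LR}. We have
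$C((1^{k-j}))=k(k+1)-j(j+1)$ and $C(S)=k^2/2+k/4$, so the exponent is
$k/4-j(j+1)/2$. At $t=1$ the flip multiplies $\ell_i$ by $(-1)^{i+1}$, and
therefore multiplies $u_j$ by $(-1)^{j(j+1)/2}$.
\end{proof}

\subsection{The trace formula}

Write $L$ as the closure, with blackboard framing, of a braid on $m$ strands
with exponent sum $w$. Every framing can be obtained by stabilizing. Put
$n=2m$. Given $a=(a_1,\dots,a_r)$, let $b_i\in\{a_1,\dots,a_r\}$ be the label
of the component containing the $i$-th bottom endpoint. Define
$$
\phi_\pm(j)=v^{\mp j(j+1)/2},\qquad \pi_c(j)=\delta_{j,c}+\delta_{j,-1-c}.
$$
In the braid word, replace each letter $\sigma_i^{\pm1}$ by
$$
\phi_\pm\la B_{2i}\ra\,\phi_\pm\la B_{2i-1}\ra\,
\phi_\pm\la B_{2i+1}\ra\,\phi_\pm\la B_{2i}\ra,
$$
and multiply on the right by $\prod_{i=1}^m\pi_{k-b_i}\la B_{2i-1}\ra$. Call
the result $\Phi_{k,a}$. The number of its factors is independent of $k$ and
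$a$. Finally let
$$
\epsilon(k,d)=e_d(q,q^3,\dots,q^{2k-1})
=\frac{q^{d^2}(q^2;q^2)_k}{(q^2;q^2)_d\,(q^2;q^2)_{k-d}},
$$
which is zero unless $0\le d\le k$.

\begin{proposition}
\label{prop.trace}
For $k\ge2$ and $0\le a_i\le k$, the invariant
$J_L^{\fso_{2k+1}}((1^{a_1}),\dots,(1^{a_r}))$ equals
\begin{equation}
\label{eq.trace}
q^{kw-mk^2}\sum_{k\ge\mu_1\ge\dots\ge\mu_n\ge0}
\det\big(\epsilon(k,\mu_i-i+j)\big)_{i,j=1}^n
\sum_{g\in\mathfrak S_n}\sgn(g)\,
\tr\Big(\Phi_{k,a}\,\Big|\,\bigotimes_{i=1}^n\Sym^{\mu_i-i+g(i)}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Double each strand of the braid, color it by $S$, and project the $i$-th pair
of strands onto $V_{(1^{b_i})}$. By Lemma~\ref{lem.spin}, the resulting
endomorphism of $S^{\ot n}$ is $q^{kw}\Phi_{k,a}$. The invariant is its
quantum trace $q^{kw}\tr(\Phi_{k,a}\,q^{2\rho})$.

Put $\zeta_l=q^{2k+1-2l}$. The summand of \eqref{eq.rows} indexed by $d$ has
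weight $\sum_l(d_l-m)\ve_l$, so $q^{2\rho}$ acts on it by
$q^{-mk^2}\prod_l\zeta_l^{d_l}$. The invariant is therefore
\begin{equation}
\label{eq.alt}
q^{kw-mk^2}\sum_d\zeta_1^{d_1}\cdots\zeta_k^{d_k}\,
\tr\big(\Phi_{k,a}\mid\Alt^{d_1}\ot\dots\ot\Alt^{d_k}\big).
\end{equation}

Fix $k$ and $a$. Only finitely many modules occur in \eqref{eq.trace} and
\eqref{eq.alt}. By interpolation, each $\phi\la B_i\ra$ acts on all of them as
one polynomial in $B_i$. Thus $\Phi_{k,a}$ acts as one element of
$U_v(\fgl_n)$. The trace of this element is a linear functional on the
Grothendieck group of polynomial representations, which is the ring of
symmetric polynomials in $\xi_1,\dots,\xi_n$. The dual Cauchy identity and the
Jacobi--Trudi formulas \cite[I.3, I.4]{Mac} give
$$
\sum_d\prod_{l=1}^k\zeta_l^{d_l}e_{d_l}(\xi)
=\sum_\mu s_{\mu^\dagger}(\zeta)s_\mu(\xi)
=\sum_\mu\det\big(e_{\mu_i-i+j}(\zeta)\big)\det\big(h_{\mu_i-i+j}(\xi)\big),
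$$
with $\mu$ as in \eqref{eq.trace}. Applying the functional turns
\eqref{eq.alt} into \eqref{eq.trace}.
\end{proof}

The tensor products in \eqref{eq.alt} have $k$ factors, while those in
\eqref{eq.trace} have $n$. This is what allows $k$ to be treated as a
variable.

\section{$q$-holonomic functions}
\label{sec.qholo}

\subsection{Definition and closure properties}

Let $f$ be a function on $\BZ^r$ with values in the field $\BF$ or $\BQ(t)$.
Functions given on a subset of $\BZ^r$ are extended by zero. Let $H_f(d)$ be
the dimension, over that field, of the span of the functions
\begin{equation}
\label{eq.span}
a\mapsto q^{\alpha\cdot a}f(a+\beta),\qquad
\alpha,\beta\in\BZ^r\cap[-d,d]^r .
\end{equation}
The function $f$ is \emph{$q$-holonomic} if $H_f(d)=O(d^r)$. This agrees with
Sabbah's definition \cite{Sabbah}, and for $r=1$ it means that $f$ satisfies a
nonzero recursion; see \cite[Sec.~3]{GLs}. Replacing $q$ by $u$ in
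\eqref{eq.span} defines $u$-holonomic functions.

\begin{lemma}
\label{lem.base}
If $u^i=q^j$ for some nonzero integers $i,j$, then $u$-holonomic and
$q$-holonomic functions coincide. In particular, the automorphism
$q\mapsto-q^{-1}$ of $\BF$ preserves $q$-holonomicity.
\end{lemma}

\begin{proof}
If $\|\alpha\|_\infty\le d$, then
$u^{\alpha\cdot a}=u^{\gamma\cdot a}q^{\alpha'\cdot a}$ with
$0\le\gamma_l<|i|$ and $\|\alpha'\|_\infty\le|j|d$. So the dimension defined
with $u$ is at most $|i|^rH_f(|j|d)$. The converse is symmetric.
\end{proof}

We may thus pass freely between $q$, $t$ and $v$, and the next theorem applies
over both fields.

\begin{theorem}[{\cite[Thms.~5.2, 5.3]{GLs}}]
\label{thm.closure}
Sums and products of $q$-holonomic functions are $q$-holonomic, and so are
their compositions with integral affine maps $\BZ^s\to\BZ^r$. If $f(a,b)$ is
$q$-holonomic and has finite support in $b$ for each $a$, then $\sum_bf(a,b)$
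is $q$-holonomic.
\end{theorem}

\subsection{Elementary terms}

Let $u=\pm q^j$ with $j\ne0$, and let $y$ be a nonzero constant. Consider the
following functions of $c\in\BZ$, set to zero where they are undefined:
$$
y^c,\qquad u^{c(c+1)/2},\qquad (y;u)_c^{\pm1},\qquad (1-yu^c)^{\pm1},
$$
together with the indicator functions of $c=0$ and $c\ge0$. Each satisfies a
first order recursion with coefficients polynomial in $u^c$, apart from
finitely many values $c_0$ of $c$. Multiplying the recursion by the factors
$u^c-u^{c_0}$ removes the exceptions. So these functions are $q$-holonomic.

An \emph{elementary term} is a constant times a finite product of such
functions, evaluated at integral affine forms. Elementary terms are
$q$-holonomic by Theorem~\ref{thm.closure}. They include $u^{Q(a)}$ for every
integer-valued quadratic polynomial $Q$, and the quantum factorials and
binomials on their natural ranges. A binomial fraction is a finite sum of
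elementary terms.

\subsection{Introducing the variable $x=q^{2k}$}

\begin{lemma}
\label{lem.x}
Let $f:\BZ^r\to\BF$ be a function, and let $g:\BZ\times\BZ^r\to\BQ(t)$ be
$q$-holonomic. Suppose that for every $a$ we have $g(k,a)=f(a)|_{x=q^{2k}}$
for all large $k$. Then $f$ is $q$-holonomic.
\end{lemma}

\begin{proof}
Let $H=H_f(d)$. Choose operators $R_1,\dots,R_H$ of the form \eqref{eq.span}
such that the $R_if$ are linearly independent over $\BF$, and hence over
$\BQ(t,x)$. We claim that the functions $q^{2kl}R_ig$, for $0\le l\le d$, are
linearly independent over $\BQ(t)$.

Suppose that $\sum_{i,l}c_{il}q^{2kl}R_ig=0$. For each $a$, the rational
function $\sum_{i,l}c_{il}x^l(R_if)(a)$ of $x$ vanishes at $q^{2k}$ for all
large $k$, so it is zero. Therefore $\sum_lc_{il}x^l=0$ for each $i$, which
proves the claim. It follows that $(d+1)H_f(d)\le H_g(2d)=O(d^{r+1})$.
\end{proof}

\section{Proof of Theorems~\ref{thm.1} and~\ref{thm.power}}
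\label{sec.proof}

\subsection{The projectors are $q$-holonomic}

\begin{lemma}
\label{lem.Pholo}
The entry $P(d;j+d-2i,j)_{c,c'}$, for $j\in\BZ$ and $0\le i,c,c'\le d$, is a
$q$-holonomic function of $(d,j,i,c,c')$.
\end{lemma}

\begin{proof}
Expand both factors of \eqref{eq.G} by the $q$-binomial theorem. This writes
$r_c$ as a terminating sum of an elementary term, so the numerator of
\eqref{eq.P} is $q$-holonomic. For the denominator, \eqref{eq.G} gives
$$
r_d=(-1)^{d-i}(tv^j)^{d-2i}\,v^{(d-i)(d-i-1)+i(i-1)-d(d-1)/2}.
$$
With $j'=j+d-2i$, equation \eqref{eq.diff} gives
$$
\prod_{i'\ne i}(\omega_{j'}-\omega_{j+d-2i'})
=\Big(\frac{tv^{j'}}{z}\Big)^d\,
\frac{(v^2;v^2)_i\,(v^{-2};v^{-2})_{d-i}\,(v;v^2)_{i-j}}
{(1-v^{-1-2j'})\,(v;v^2)_{i-j-d-1}}.
$$
The reciprocals of these two expressions are elementary terms.
\end{proof}

\subsection{Coloring with columns}

\begin{theorem}
\label{thm.columns}
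The function $a\mapsto I_L((1^{a_1}),\dots,(1^{a_r}))$ on $\BN^r$ is
$q$-holonomic.
\end{theorem}

\begin{proof}
For $W_L$ this is the one-column case of \cite[Thm.~1.1]{GLL}. For $D_L$, let
$g(k,a)$ be the expression \eqref{eq.trace} when $k\ge2$ and $0\le a_i\le k$,
and zero otherwise. By (C5), Proposition~\ref{prop.trace} and
Lemma~\ref{lem.x}, it is enough to show that $g$ is $q$-holonomic.

The basis of $\Sym^{d_1}\ot\dots\ot\Sym^{d_n}$ is indexed by the matrices
$C\in\BN^{n\times n}$ with row sums $d_1,\dots,d_n$. Consider a factor
$\phi\la B_i\ra$ of $\Phi_{k,a}$. Its $(C,C')$ entry vanishes unless $C$ and
$C'$ have the same row sums and agree outside columns $i,i+1$. In that case it
is given by \eqref{eq.phi} with $s=n$, for the strings
$M_{C_{l,i}+C_{l,i+1}}$ and the positions $C_{l,i+1}$ and $C'_{l,i+1}$. The
value $\phi(j_1)$ is an elementary term in $(j_1,k,a)$, or a sum of two. By
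Lemma~\ref{lem.Pholo} and Theorem~\ref{thm.closure}, the entry is
$q$-holonomic in $(C,C',k,a)$.

The trace in \eqref{eq.trace} is a sum of products of such entries over a
fixed number of matrices, whose row sums are prescribed affine functions of
$\mu$. The determinant is a sum of $n!$ elementary terms. For each $(k,a)$,
only finitely many $\mu$ and matrices contribute. So $g$ is $q$-holonomic by
Theorem~\ref{thm.closure}.
\end{proof}

\subsection{Coloring with rows and columns}

A \emph{basic sequence} is one of the sequences $c\mapsto[V_{(c)}]$,
$[V_{(1^c)}]$, $[V_{(c)}^*]$, $[V_{(1^c)}^*]$ in $\Gamma$, where $c\in\BN$.

\begin{theorem}
\label{thm.mixed}
For any basic sequences $G_1,\dots,G_r$, the function
$a\mapsto I_L(G_1(a_1),\dots,G_r(a_r))$ on $\BN^r$ is $q$-holonomic.
\end{theorem}

\begin{proof}
After reversing some orientations, we may assume that no duals occur. If all
colors are columns, this is Theorem~\ref{thm.columns}. If all are rows, it
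follows from that theorem by (C4) and Lemma~\ref{lem.base}.

In general, divide $\BN^r$ into $3^r$ regions according to whether $a_i=0$,
$a_i=1$ or $a_i\ge2$. It suffices to treat the restriction to one region.
Delete the components with $a_i=0$, let $L^0$ consist of those with $a_i=1$,
and apply Proposition~\ref{prop.separate}. The object $V$ is both a row and a
column. So $I_{L'_s}$ is obtained from an invariant with only row colors by
setting some variables equal to $1$, and likewise for $I_{L''_s}$ with
columns. Both are $q$-holonomic, and so is $\gamma_s$.
\end{proof}

\subsection{The Giambelli formulas}

Call a function $u:\BZ^s\to\Gamma$ \emph{admissible} if
$$
u(a)=\sum_{c\in\BN^N}\gamma(a,c)\,G_1(c_1)\cdots G_N(c_N)
$$
for some basic sequences $G_i$ and some $q$-holonomic $\gamma$ which has
finite support in $c$ for each $a$.

By Theorem~\ref{thm.closure}, admissible functions are closed under products,
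affine substitutions and multiplication by $q$-holonomic scalar functions.
They are closed under sums, since a list of basic sequences can be lengthened
using $G_i(0)=1$. They are also closed under summation over variables which
affine inequalities confine to a finite range.

\begin{lemma}
\label{lem.adm}
If $u_1,\dots,u_r$ are admissible, then $I_L(u_1(a^1),\dots,u_r(a^r))$ is
$q$-holonomic in $(a^1,\dots,a^r)$.
\end{lemma}

\begin{proof}
Replace the $i$-th component of $L$ by one parallel copy for each basic
sequence in $u_i$. By (C1), the invariant is a terminating sum of the product
of the coefficients $\gamma$ with the invariant of this fixed link colored by
basic sequences. Now apply Theorems~\ref{thm.mixed} and~\ref{thm.closure}.
\end{proof}

The functions $h_a$ and $e_a$, which vanish for $a<0$, are admissible in each
copy of $\Lambda$ in $\Gamma$. In the Kauffman case this follows from
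$h_a=\sum_{0\le2i\le a}o_{(a-2i)}$. Expanding the Jacobi--Trudi determinant
and \eqref{eq.o} along the first row gives
$$
s_{(a|b)}=\sum_{j=0}^b(-1)^jh_{a+1+j}\,e_{b-j},\qquad
o_{(a|b)}=\sum_{j=0}^b(-1)^j(h_{a+1+j}-h_{a-1-j})\,e_{b-j}.
$$
So the hooks are admissible. For partitions $(\alpha|\beta)$ and
$(\gamma|\eta)$ of Durfee ranks $d\ge d'$ we have
\begin{equation}
\label{eq.giambelli}
o_{(\alpha|\beta)}=\det\big(o_{(\alpha_i|\beta_j)}\big),\qquad
s_{(\alpha|\beta)/(\gamma|\eta)}=(-1)^{d'}\det
\begin{pmatrix}
s_{(\alpha_i|\beta_j)}&h_{\alpha_i-\gamma_j}\\
e_{\beta_j-\eta_i}&0
\end{pmatrix}.
\end{equation}
The first is the orthogonal Giambelli formula \cite{EK}, of size $d$. The
second is the formula of Lascoux and Pragacz \cite[I.5, Ex.~22]{Mac}, a block
determinant of size $d+d'$.

\subsection{End of the proof}

\begin{proof}[Proof of Theorem~\ref{thm.1}]
When the Durfee ranks are fixed, the determinants in \eqref{eq.giambelli} have
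fixed size. So $o_\lambda$ and $s_{\lambda/\nu}$ are admissible functions of
the Frobenius coordinates.

In \eqref{eq.koike} only partitions with $\nu\subset\lambda$ and
$\nu^\dagger\subset\mu$ contribute, so the Durfee rank of $\nu$ takes finitely
many values. For each value, these conditions are affine inequalities which
confine the Frobenius coordinates of $\nu$ to a finite range, and $|\nu|$ is
affine in those coordinates. Hence $[V_{[\lambda,\mu]}]$ is admissible as
well. Lemma~\ref{lem.adm} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.power}]
The function $p_a=\sum_{b=0}^{a-1}(-1)^bs_{(a-1-b|b)}$ is admissible in both
cases, so Lemma~\ref{lem.adm} applies.
\end{proof}

\section{Proof of Corollary~\ref{cor.genus} and Theorem~\ref{thm.sharp}}
\label{sec.limit}

Both proofs use a standard consequence of the skein relation. If a link has
$c$ components, then $z^c$ times its uncolored HOMFLYPT polynomial lies in
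$\BZ[z,x^{\pm1}]$. Its value at $z=0$ is the product of the corresponding
values for the components. For a knot $K$ this value is $(x-x^{-1})Q_K(x)$,
where $Q_K$ is a Laurent polynomial with $Q_K(1)=1$.

\subsection{Proof of Corollary~\ref{cor.genus}}

In the skein of the annulus, $\frac{q^a-q^{-a}}{q-q^{-1}}\,p_a$ is a sum of
closed braids with one component \cite{Mo}. So $W_K(p_a)$ has at most a simple
pole at $h=0$, and the expansion has the stated form.

Take a nonzero recursion for $W_K(p_a)$ with coefficients in $\BQ[q,x,q^a]$,
and put $q=e^h$. The series $e^h$ and $e^{ha}$ are algebraically independent
over $\BQ(x)$. After division by a power of $h$, the recursion therefore
becomes $\sum_{i\ge0}h^iR_i$ with $R_0\ne0$, where the $R_i$ are difference
operators with coefficients in $\BQ[x,a]$. Thus
$$
R_0f_g=-\sum_{i=1}^{g+1}R_if_{g-i}.
$$
By induction on $g$, a nonzero operator $R$ of the same kind kills the right
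side. Then $RR_0$ kills $f_g$. A linear recursion with polynomial coefficients
gives a linear differential equation for the generating series. \qed

\subsection{Proof of Theorem~\ref{thm.sharp}}

Suppose that the Durfee rank is bounded. The diagrams $\lambda(n)$ increase
with $n$, so the rank is eventually constant. The length of any fixed row or
column is eventually affine in $n$, and hence so are the Frobenius
coordinates. Changing finitely many terms does not affect $q$-holonomicity, so
Theorem~\ref{thm.1} applies.

Suppose now that the rank is unbounded. The diagram $\lambda(n)$ is a union of
rectangles of sizes $u_i(n)\times w_j(n)$ with $i\le j$. A rectangle with a
bounded side contains a bounded number of diagonal boxes. So one rectangle has
two nonconstant sides, and $|\lambda(n)|\ge n^2$.

The \emph{breadth} of an element of $\BQ(q)[x^{\pm1}]$ is the difference of
its highest and lowest degrees in $x$. A $q$-holonomic sequence in this ring
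has breadth $O(n)$. Indeed, the coefficients of its recursion have bounded
degree in $x$, and the leading one is nonzero for large $n$. So each step of
the recursion extends the range of degrees by a bounded amount. It therefore
suffices to show that $W_K(\lambda)$ has breadth at least $2|\lambda|$.

For this we recall the limit at $q=1$; compare \cite{Zhu}. Let $N=|\lambda|$.
The color $\lambda$ is the closure of a primitive idempotent of the Hecke
algebra on $N$ strands. In the basis of positive permutation braids, this
idempotent can be chosen with coefficients in $\BQ(q)$ which are regular at
$q=1$ \cite{AM}. At $q=1$ the coefficient of the identity is $f^\lambda/N!$,
where $f^\lambda>0$ is the number of standard tableaux. Every other
permutation braid gives a satellite of $K$ with fewer than $N$ components.
Hence
$$
z^NW_K(\lambda)\big|_{q=1}=\frac{f^\lambda}{N!}\,(x-x^{-1})^NQ_K(x)^N .
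$$
The right side has breadth at least $2N$, and so does $W_K(\lambda)$. \qed

\appendix

\section{The operator $B$ is an intertwiner}
\label{app.commute}

On $S\ot S$, let $X_{(l)}$ exchange $10$ and $01$ in row $l$, and kill $00$
and $11$. Let $Y_l$ multiply the rows $10,01,00,11$ in position $l$ by
$v^{-1},v,1,1$. By \eqref{eq.coideal},
$$
B=\sum_{l=1}^kY_1\cdots Y_{l-1}X_{(l)}+\omega_0Y_1\cdots Y_k .
$$
This operator preserves row sums, so it commutes with every $\sk_l$.

Let $l<k$. The elements $\se_l,\sff_l$ involve only rows $l$ and $l+1$. They
preserve the column sums of this $2\times2$ block, so they commute with
$Y_lY_{l+1}$. It remains to show that they commute with
$Z=X_{(l)}+Y_lX_{(l+1)}$. Denote the possible columns of the block by
$$
{+}=\tbinom10,\qquad {-}=\tbinom01,\qquad {\circ}=\tbinom00,\qquad
{\bullet}=\tbinom11 .
$$
The first two span the two-dimensional module, and the last two are invariant.
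The operator $Z$ kills $({\circ}{\circ})$ and $({\bullet}{\bullet})$. If
exactly one column is $\pm$, then $Z$ exchanges the two columns, which is a
module map. For the remaining six blocks, note that
$$
\iota=({-}{+})+v^{-1}({+}{-}),\qquad
\iota'=({\bullet}{\circ})+v^{-1}({\circ}{\bullet})
$$
are invariant vectors, since $v=-q$. We have $Z({+}{+})=Z({-}{-})=0$ and
$$
Z({\bullet}{\circ})=\iota,\qquad Z({\circ}{\bullet})=v^{-1}\iota,\qquad
Z({-}{+})=\iota',\qquad Z({+}{-})=v^{-1}\iota' .
$$
So $Z$ sends the invariant vectors $({\bullet}{\circ})$, $({\circ}{\bullet})$,
$\iota$ to invariant vectors. It kills the complementary submodule, which is
spanned by $({+}{+})$, $({+}{-})+q^{-1}({-}{+})$ and $({-}{-})$. Hence $Z$ is
a module map.

The elements $\se_k,\sff_k$ involve only row $k$, so it suffices to consider
$X_{(k)}+\omega_0Y_k$. Apply Lemma~\ref{lem.proj} with $d\le1$ and $j=0$, and
recall that $\omega_{-1}=\omega_0$. The operator acts by $\omega_0$ on the
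submodule spanned by $(11)$, $(10)+t^{-1}(01)$ and $(00)$. It acts by
$\omega_1$ on the invariant vector $(10)-t(01)$. So it is a module map as
well. \qed

\end{document}
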